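\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\numberwithin{equation}{section}

\begin{document}

\title{On the connection problem for the second Painlev\'e equation with arbitrary real initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\\
We classify all real solutions of the homogeneous second Painlev\'e equation (PII), on both half-axes, by their initial data $(a,b)=(q(0),q'(0))$. The data need not be large. The solutions that decay at $+\infty$ fill a sequence of analytic graphs $a=a_n(b)$. The separatrix solutions at $-\infty$ fill a sequence of analytic graphs $b=b_n(a)$, and the $b_n(a)$ are exactly the eigenvalues of an explicit Dirac operator. We determine the type and the number of real poles on and between all these curves. This proves the pictures found numerically by Fornberg and Weideman and by Bender and Komijani. We also obtain connection formulas that hold uniformly as $(a,b)\to\infty$ in any manner. The classification on the positive axis extends to the inhomogeneous equation with any real parameter.

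\section{Introduction}

A Painlev\'e transcendent is most simply specified by its value and slope at one point, whereas its behavior at infinity is known in terms of monodromy data. We study the passage from the first description to the second for the problem
\begin{equation}\label{PII}
q''=2q^3+tq,\qquad q(0)=a,\quad q'(0)=b,\qquad a,b\in\R .
\end{equation}
Its solution $q(t;a,b)$ is meromorphic, with simple poles of residue $\pm1$. Its Stokes multipliers $s_k$, defined below, satisfy
\begin{equation}\label{constraint}
s_{k+3}=-s_k,\qquad s_3=\overline{s_1},\qquad s_2\in\R,\qquad s_2(1-|s_1|^2)=2\re s_1 ,
\end{equation}
and they change sign together with $q$. The following facts are known; see \cite{BI,FIKN,HM,Kap}. As $t\to-\infty$, there are three types of behavior.
\begin{enumerate}
\item[(N1)] If $|s_1|<1$, then $q\equiv0$ when $s_1=0$, and otherwise
\[
q=d(-t)^{-\frac14}\left[\cos\left(\tfrac23(-t)^{\frac32}-\tfrac34d^2\ln(-t)+\varphi_1\right)+o(1)\right],\quad d^2=-\tfrac1\pi\ln(1-|s_1|^2).
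\]
\item[(N2)] If $|s_1|=1$, then $s_1=\pm i$ and $q\sim is_1\sqrt{-t/2}$. These solutions are labeled by $s_2$.
\item[(N3)] If $|s_1|>1$, then $q$ has infinitely many negative poles, and away from them
\[
q\sim\sqrt{-t}\big/\sin\left(\tfrac23(-t)^{\frac32}+\tfrac32\beta\ln(-t)+\varphi_2\right),\qquad \beta=\tfrac1{2\pi}\ln(|s_1|^2-1).
\]
\end{enumerate}
As $t\to+\infty$, there are two.
\begin{enumerate}
\item[(P1)] If $s_2\ne0$, then $q$ has infinitely many positive poles, and away from them
\[
q=\sigma\sqrt{t/2}\left[\cot\left(\tfrac{\sqrt2}3t^{\frac32}+\tfrac34\gamma\ln t+\varphi_3\right)+o(1)\right],\quad \sigma=\sgn s_2,\quad\gamma=\tfrac1\pi\ln|s_2|.
\]
\item[(P2)] If $s_2=0$, then $q=(\kappa+o(1))\Ai(t)$ with $\kappa=-\im s_1$.
\end{enumerate}
The phases $\varphi_j$ are also explicit functions of $s_1,s_2$. Thus the two ends of the real axis are connected with each other; see \cite{ILTZ} for recent work on the corresponding problem for the tau function. To connect them with $(a,b)$ is a problem of the kind posed by Clarkson \cite{Cla}.

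The answer has been explored numerically. In the diagram of Fornberg and Weideman \cite[Figure 5]{FW}, the solutions with $n$ positive poles lie on curves in the $(a,b)$ plane, and those with $n$ negative poles fill bands. Bender and Komijani \cite{BK} (see also \cite{BKW}) examined the two coordinate axes. For $a=0$ they found slopes $b_1<b_2<\cdots$ of type (N2), with $\lfloor n/2\rfloor$ poles at $b_n$, between which (N3) and (N1) alternate. For $b=0$ they found values $c_1<c_2<\cdots$ of type (P2), with $n$ poles at $c_n$. They related the growth of these ``nonlinear eigenvalues'' heuristically to quartic oscillators.

The closest analytic work is that of Long and Zeng \cite{LZ}. They assume that
\begin{equation}\label{LZ}
|a^4-b^2|\to\infty,\qquad a^4+b^2=\OO(|a^4-b^2|),
\end{equation}
compute the leading behavior of the $s_k$, and deduce asymptotic equations, for large $n$, of curves $\Gamma_n$ of type (P2) and $\Sigma_n$ of type (N2). Related asymptotic results for the first Painlev\'e equation, including full expansions, are in \cite{LJL,LL,LLW}. The analysis in \cite{LZ} does not apply to a curve of fixed index, and it gives neither the uniqueness of the curves nor the number of poles. Moreover, \eqref{LZ} excludes a neighborhood of the parabolas $b=\pm a^2$, along which, as we shall see, every curve goes to infinity.

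The purpose of this paper is to replace the asymptotic classification by an exact one, valid in the whole plane, and to remove \eqref{LZ} from the connection formulas. The main observation is that PII has two real linear problems, one monotone in $b$ and the other monotone in $a$. They come from the Lax pairs of Flaschka and Newell \cite{FN} and of Jimbo and Miwa \cite{JM}. We follow their Pr\"ufer angles along a solution and through its poles. At a pole each linear problem reduces to an anharmonic oscillator. This reduction is a known device; see Its and Novokshenov \cite{IN}, Masoero \cite{Mas}, Novokshenov \cite{Nov}, and Bertola, Chavez-Heredia and Grava \cite{BCG}.

We use the monodromy theory in the normalization of \cite{FIKN}. With the Pauli matrices $\sigma_j$, the Flaschka--Newell pair is
\begin{equation}\label{FN}
\Psi_\lambda=\{-i(4\lambda^2+t+2q^2)\sigma_3-4\lambda q\sigma_2-2q'\sigma_1\}\Psi,\qquad
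\Psi_t=\{-i\lambda\sigma_3-q\sigma_2\}\Psi .
\end{equation}
It has canonical solutions $\Psi_k$, entire in $\lambda$, with
\begin{equation}\label{canon}
\Psi_k=\left(I+\frac{M}{\lambda}+\OO(\lambda^{-2})\right)e^{-i(\frac43\lambda^3+t\lambda)\sigma_3},\qquad \frac{(k-2)\pi}3<\arg\lambda<\frac{k\pi}3,
\end{equation}
where $M_{12}=M_{21}=q/2$. They are holomorphic in $(t,q,q')\in\mathbb C^3$, and \eqref{canon} is locally uniform in these variables. The multipliers are defined by $\Psi_{k+1}=\Psi_kS_k$, where $S_k=\left(\begin{smallmatrix}1&s_k\\0&1\end{smallmatrix}\right)$ for even $k$ and $S_k=\left(\begin{smallmatrix}1&0\\s_k&1\end{smallmatrix}\right)$ for odd $k$. They do not depend on $t$.

Section 2 contains the statements. In Section 3 we deduce them from five lemmas. Four of these are proved in Section 4 and the last in Appendix A. Appendix B treats the inhomogeneous equation.

\section{Main results}

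The classification is given by two phase functions, each defined by a scalar first order equation. For real $t,a,b$, let $\omega_\pm(z)$ and $\vartheta(y)$ be the solutions of
\begin{align}
\omega_z&=(z+a)(z^2+a^2+t)\sin^2\omega-(z-a)\cos^2\omega+b\sin2\omega,\label{omega}\\
\vartheta_y&=(y^2-2a^2-t)\sin\vartheta+2ay\cos\vartheta-2b\label{theta}
\end{align}
such that $\omega_\pm\sim1/|z|$ as $z\to\pm\infty$ and $\vartheta\to0$ as $y\to+\infty$. We show in Section 4 that they exist and are unique. Put
\[
\Omega(t,a,b)=\omega_-(0)-\omega_+(0),\qquad \Theta(t,a,b)=\vartheta(0).
\]
We begin with the positive axis.

\begin{theorem}\label{T1}
For every $n\in\Z$, the set $\Gamma_n=\{(a,b):\Omega(0,a,b)=n\pi\}$ is the graph $a=a_n(b)$ of a real analytic function on $\R$. We have $a_n<a_{n+1}$, $a_{-n}(b)=-a_n(-b)$, and $a_n(b)\to\pm\infty$ as $n\to\pm\infty$. For all $(a,b)\in\R^2$:
\begin{enumerate}
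\item[(i)] if $a=a_n(b)$, then $q(t;a,b)$ is of type (P2) and has exactly $|n|$ positive poles. For $n\neq0$ their residues alternate, starting with $-\sgn n$, and $\sgn\kappa=(-1)^n\sgn n$;
\item[(ii)] if $a_n(b)<a<a_{n+1}(b)$, then $q(t;a,b)$ is of type (P1) with $\sigma=(-1)^{n+1}$.
\end{enumerate}
\end{theorem}

On the negative axis the roles of $a$ and $b$ are exchanged, and the nonlinear eigenvalue problem turns out to be a linear one.

\begin{theorem}\label{T2}
For every $n\in\Z$, the set $\Sigma_n=\{(a,b):\Theta(0,a,b)=(n-\frac12)\pi\}$ is the graph $b=b_n(a)$ of a real analytic function on $\R$. We have $b_n<b_{n+1}$, $b_{1-n}(a)=-b_n(-a)$, and $b_n(a)\to\pm\infty$ as $n\to\pm\infty$. The numbers $b_n(a)$ are exactly the eigenvalues of the Dirac operator
\[
\mathcal D_a=\begin{pmatrix}a^2-\frac12y^2&ay-\frac{d}{dy}\\[1mm] ay+\frac d{dy}&\frac12y^2-a^2\end{pmatrix}\quad\text{in }L^2(\R;\mathbb C^2).
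\]
For all $(a,b)\in\R^2$:
\begin{enumerate}
\item[(i)] if $b_{2j}(a)<b<b_{2j+1}(a)$, then $q(t;a,b)$ is of type (N1);
\item[(ii)] if $b=b_n(a)$, then $q(t;a,b)$ is of type (N2), and $q\sim(-1)^n\sqrt{-t/2}$;
\item[(iii)] if $b_{2j-1}(a)<b<b_{2j}(a)$, then $q(t;a,b)$ is of type (N3).
\end{enumerate}
If $b_{2j}(a)\le b\le b_{2j+1}(a)$, there are exactly $|j|$ negative poles, all of residue $-\sgn j$.
\end{theorem}

We turn to the connection formulas. By the symmetry $q\mapsto-q$, it suffices to take $b\ge0$. In place of $a^4-b^2$ we use
\[
E=a^4-b^2-a,\qquad \epsilon=\sgn E,\qquad \xi=|E|^{3/4}.
\]
Let $A=\sgn(a)(1+b^2/E)^{1/4}$ if $E>0$, and $A=a|E|^{-1/4}$ if $E<0$. No bound is imposed on $A$. With $\varpi=2\int_0^1(1-s^4)^{-1/2}ds=2.622\ldots$, define
\[
J_\pm(A)=\int\left[\frac\varpi2\left(\frac{s^2}{\sqrt{s^4-\epsilon}}-1\right)\pm\frac{\pi}{2\varpi\sqrt{s^4-\epsilon}}\right]ds,
\]
where the integral runs from $A$ to $\sgn(A)\infty$ if $E>0$, and from $0$ to $A$ if $E<0$. These functions are bounded. Finally, let $\varkappa=1$ if $E>0$ and $\varkappa=\sqrt2$ if $E<0$.

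\begin{theorem}\label{T3}
Let $b\ge0$. If $|E|$ is large, then
\begin{align}
s_1&=e^{L+i\Phi},& s_2&=-\frac{\cos\Phi}{\sinh L}&&(E>0),\label{sI}\\
s_1&=e^{-L}-\sqrt{1+e^{-2L}}\,e^{-i\Phi},& s_2&=-e^{L}&&(E<0),\label{sII}
\end{align}
where $L,\Phi$ are real and, uniformly for all $A$,
\begin{equation}\label{LPhi}
L=\varkappa\left(\tfrac{2\varpi}3\xi+J_+(A)\right)+\OO(\xi^{-1}),\qquad
\Phi=\varkappa\left(\tfrac{2\varpi}3\xi+J_-(A)\right)+\OO(\xi^{-1}).
\end{equation}
Both error terms have complete asymptotic expansions in powers of $\xi^{-1}$, uniform in $A$, whose coefficients are bounded functions of $A$.

If $E$ stays bounded and $|a|\to\infty$, then $s_k=\mathcal S_k(0,E)+\OO(1/a)$, where $\mathcal S_k(0,E)$ are the Stokes multipliers of $\phi''=(\frac14y^4+E)\phi$, normalized as in \eqref{Sk}.
\end{theorem}

These cases cover every way in which $(a,b)$ can tend to infinity. Substitution in (N1)--(P2) gives the parameters on both half-axes. For $E>0$ we get $\gamma=\frac1\pi\ln(|\cos\Phi|/\sinh L)$ and $\beta=\frac1{2\pi}\ln(e^{2L}-1)$, and $|\kappa|=e^L$ on $\Gamma_n$. For $E<0$ we get $\gamma=L/\pi$, while $d$ and $\beta$ follow from
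\begin{equation}\label{mod}
1-|s_1|^2=2e^{-2L}\left(\sqrt{1+e^{2L}}\cos\Phi-1\right).
\end{equation}

To locate the curves, let $\nu_0(p)<\nu_1(p)<\cdots$ and $\mu_0(p)<\mu_1(p)<\cdots$ be the eigenvalues in $L^2(\R)$ of
\begin{equation}\label{osc}
-\frac{d^2}{dz^2}+\Big(z^2+\frac p2\Big)^2+z\qquad\text{and}\qquad-\frac{d^2}{dy^2}+\frac{y^4}4-\frac{py^2}2,
\end{equation}
respectively. Write $\nu_m=\nu_m(0)$ and $\mu_m=\mu_m(0)$.

\begin{theorem}\label{T4}
(i) The ends of the curves on which $b\to+\infty$ are as follows, with $m=0,1,2,\dots$:
\[
\begin{array}{l|cc}
 & a\to+\infty & a\to-\infty\\ \hline
E=\nu_m+\OO(1/a) & \Gamma_{m+1} & \Gamma_{-m}\\
E=-\mu_m+\OO(1/a) & \Sigma_m & \Sigma_{m+2}
\end{array}
\]
All other ends are their images under $(a,b)\mapsto(-a,-b)$.

(ii) For large $|n|$, we have $E>0$ and $\Phi=|n-\frac12|\pi$ on all of $\Gamma_n\cap\{b\ge0\}$. For large $n>0$, we have $b>0$, $E<0$ and $\Phi=(n-\frac12)\pi+\OO(e^{-L})$ on all of $\Sigma_n$. In both cases, uniformly along the curve,
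\begin{equation}\label{quant}
\varkappa\left(\tfrac{2\varpi}3\xi+J_-(A)\right)=\left|n-\tfrac12\right|\pi+\OO(1/|n|).
\end{equation}
\end{theorem}

On the coordinate axes, Theorems \ref{T1} and \ref{T2} prove the alternation and the pole counts observed in \cite{BK}, for every $n$. The critical values themselves are described next.

\begin{corollary}\label{C1}
The nonlinear eigenvalues of Bender and Komijani are $b_n=b_n(0)$ and $c_n=a_n(0)$, $n\ge1$. The numbers $b_1^2<b_2^2<\cdots$ are exactly the eigenvalues of $-d^2/dy^2+\frac14y^4+y$ in $L^2(\R)$. Moreover,
\[
b_n^{3/2}=\frac{3\pi(n-\frac12)}{2\sqrt2\,\varpi}+\OO(n^{-1}),\qquad c_n^3=\frac{3\pi n}{2\varpi}+\OO(n^{-1}).
\]
\end{corollary}

The classification on the positive axis does not depend on the equation being homogeneous.

\begin{theorem}\label{T5}
Let $\alpha\in\R$, and let $q$ solve $q''=2q^3+tq+\alpha$ with real initial data $(a,b)$ at $t=0$. Define $\Omega$ as before, after adding $2\alpha\sin^2\omega$ to the right side of \eqref{omega}. Then the sets $\Omega(0,a,b)=n\pi$, $n\in\Z$, are analytic graphs $a=a_n(b)$ over $\R$, with $a_n<a_{n+1}$ and $a_n\to\pm\infty$ as $n\to\pm\infty$. If $a=a_n(b)$, then $q$ has exactly $|n|$ positive poles and $q\to0$ as $t\to+\infty$. If $a_n(b)<a<a_{n+1}(b)$, then $q$ has infinitely many positive poles, and all but finitely many of them have residue $(-1)^{n+1}$.
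\end{theorem}

\begin{remark}
The constant $E_1$ of \cite{LZ} equals $\varpi/3$. The parity in Theorem \ref{T2}(i),(iii) is the one seen in \cite{BK}; in the statement of \cite[Theorem 2]{LZ} the two families of intervals appear interchanged. At $a=0$, \eqref{sII} differs from \cite[Lemma 2]{LZ} by an overall sign.
\end{remark}

\begin{remark}
The classification is exact, but the formulas of Theorem \ref{T3} are asymptotic: we do not obtain the $s_k$ in closed form at a finite point $(a,b)$. The negative axis for $\alpha\ne0$ is not treated here.
\end{remark}

\section{Proof of the main results}

\begin{lemma}\label{L1}
The functions $\Omega$ and $\Theta$ are real analytic on $\R^3$ and change sign under $(a,b)\mapsto(-a,-b)$. For $t\ge0$, we have $\partial_a\Omega>0$ and $\Omega\to\pm\infty$ as $a\to\pm\infty$. For all $t$, we have $\partial_b\Theta>0$, $\Theta\to\pm\infty$ as $b\to\pm\infty$, and $|\Theta(t,a,0)|\le\pi$.
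\end{lemma}

Put $\langle x\rangle=n$ if $x=n\pi$, and $\langle x\rangle=n+\frac12$ if $n\pi<x<(n+1)\pi$. For a real solution $q$ and a real $t$ that is not a pole, define the indices
\[
N_+(t)=\big\langle\Omega(t,q(t),q'(t))\big\rangle,\qquad N_-(t)=\big\langle\Theta(t,q(t),q'(t))+\tfrac\pi2\big\rangle .
\]
Thus $\Gamma_n$ is the set where $N_+(0)=n$, and $\Sigma_n$ is the set where $N_-(0)=n$.

\begin{lemma}\label{L2}
The indices $N_\pm$ are constant on every interval free of poles. Moreover:
\begin{enumerate}
\item[(i)] if $q\to0$ as $t\to+\infty$, then $N_+=0$ for large $t$;
\item[(ii)] $\sgn\cos\Theta(t,q,q')=\sgn(1-|s_1|^2)$, and $\cos\Theta(0,a,b)=0$ if and only if $b$ is an eigenvalue of $\mathcal D_a$;
\item[(iii)] for large negative $t$, the index $N_-$ equals $\frac12$ if $q$ is of type (N1), equals $0$ if $q\sim\sqrt{-t/2}$, and equals $1$ if $q\sim-\sqrt{-t/2}$.
\end{enumerate}
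\end{lemma}

To cross a pole we use the functions
\[
u=q^2+q'+\tfrac t2,\qquad v=q^2-q'+\tfrac t2,\qquad H=uv-q,\qquad w=2q^2v-q .
\]
Up to a constant factor, $H$ is Okamoto's Hamiltonian \cite{Oka}, and $H(0)=E$. Equation \eqref{PII} gives
\begin{equation}\label{vH}
v'=\tfrac12-2qv,\qquad H'=v,\qquad w=H+v^2-tv.
\end{equation}
At a pole $p$ of residue $-1$ we have $q=-\tau^{-1}+\frac p6\tau+\frac14\tau^2+\OO(\tau^3)$, where $\tau=t-p$, and hence $v=-\frac12\tau+\OO(\tau^2)$. So $v$, $qv$, $H$ and $w$ are holomorphic at $p$, and
\begin{equation}\label{atpole}
v=0,\qquad 2qv=1,\qquad w=c:=H(p)\qquad\text{at }t=p.
\end{equation}
At a pole of residue $+1$, the function $v$ has a double pole.

The \emph{position} of a number $x$ in an increasing sequence $x_0<x_1<\cdots$ is defined to be $m$ if $x=x_m$, to be $m+\frac12$ if $x_m<x<x_{m+1}$, and to be $-\frac12$ if $x<x_0$.

\begin{lemma}\label{L3}
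Let $p$ be a real pole of residue $-1$. Let $m_+$ be the position of $c$ in $\{\nu_m(p)\}$, and $m_-$ the position of $-c$ in $\{\mu_m(p)\}$. Then
\[
N_+(p-0)=m_++1,\quad N_+(p+0)=-m_+,\qquad N_-(p-0)=m_-,\quad N_-(p+0)=m_-+2 .
\]
\end{lemma}

Note that $m_\pm\ge-\frac12$, and that $q\mapsto-q$ sends $(N_+,N_-)$ to $(-N_+,1-N_-)$. We therefore have the following rules for crossing a pole from left to right:
\begin{equation}\label{rules}
\begin{array}{c|c|c}
\text{residue}&\text{necessarily, before the pole}&\text{values after the pole}\\ \hline
-1&N_+\ge\frac12,\quad N_-\ge-\frac12&1-N_+,\quad N_-+2\\[1mm]
+1&N_+\le-\frac12,\quad N_-\le\frac32&-1-N_+,\quad N_--2
\end{array}
\end{equation}

The last two lemmas compute the Stokes multipliers from the data $(p,c)$ of a pole, and these data from $(a,b)$.

\begin{lemma}\label{L4}
There are entire functions $\mathcal S_k$ such that $s_k=\mathcal S_k(p,c)$ for every real pole $p$ of residue $-1$. Put $U=\frac{2\varpi}3|c|^{3/4}$ and $R=\frac\pi{2\varpi}p|c|^{1/4}$. If $U\to\infty$ with $R$ bounded, then
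\begin{align*}
s_1&=\exp\{U+R+i(U-R)+\OO(U^{-1})\}&&(c>0),\\
s_2&=-\exp\{\sqrt2(U-R)+\OO(U^{-1})\}&&(c<0),\\
\arg(1+s_1s_2)&\equiv\pi-\sqrt2(U+R)+\OO(U^{-1})\pmod{2\pi}&&(c<0).
\end{align*}
Each error term has a complete uniform expansion in powers of $U^{-1}$, with coefficients polynomial in $R$.
\end{lemma}

\begin{lemma}\label{L5}
Let $b\ge0$.

(i) If $|E|$ is large, then $q$ has a real pole of residue $-1$ with
\begin{gather*}
\xi^{1/3}p=X+\OO(\xi^{-1}),\qquad \xi^{-4/3}c=\epsilon+Z\xi^{-1}+\OO(\xi^{-2}),\\
X=\int_A^{\pm\infty}\frac{ds}{\sqrt{s^4-\epsilon}},\qquad Z=\int_A^{\pm\infty}\left(\frac{s^2}{\sqrt{s^4-\epsilon}}-1\right)ds,
\end{gather*}
where the sign is $+$ for $A\ge0$ and $-$ for $A<0$. For fixed $A$, both $\xi^{1/3}p$ and $\xi^{-4/3}c$ are holomorphic functions of $\xi^{-1}$ in a disc about $0$. The radius of the disc and a bound for these functions can be chosen independent of $A$.

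(ii) If $E$ stays bounded and $|a|\to\infty$, then $q$ has a real pole of residue $-1$ with $p=a^{-1}+\OO(a^{-2})$ and $c=E+\OO(a^{-2})$, and there is no other pole between $0$ and $p$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{T1}.}
The assertions on the functions $a_n$ follow from Lemma \ref{L1} and the implicit function theorem.

Let $N_+(0)=n\in\Z$. By \eqref{rules}, each pole lowers $|N_+|$ by one, and no pole can occur while $N_+=0$. Hence there are at most $|n|$ positive poles, and $q$ is of type (P2). By Lemma \ref{L2}(i), the value $0$ is reached, so there are exactly $|n|$. The residue at each pole is $-\sgn N_+(p-0)$, and this sign alternates. For $n\ne0$ the last residue is $(-1)^n\sgn n$, which is the sign of $q$ just after the last pole. This sign persists: after a zero, $|q|$ would be convex and increasing by \eqref{PII}, whereas $q\to0$. This proves (i).

Let $N_+(0)=n+\frac12$. By \eqref{rules}, $N_+$ is never an integer. So $q$ is not of type (P2), by Lemma \ref{L2}(i), and it is of type (P1). Each pole preserves the parity of $N_+-\frac12$, and lowers $|N_+|$ by one unless $|N_+|=\frac12$, in which case $N_+$ is unchanged. Hence $N_+=\frac12(-1)^n$ for large $t$, and all further poles have residue $(-1)^{n+1}$.

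To identify $\sigma=\sgn s_2$, consider the set of $(t,a,b)$ with $t\ge0$ and $0<\Omega<\pi$. It is connected by Lemma \ref{L1}, and $s_2$ is continuous and, as just shown, nonzero on it. For $a=0$ and $b>0$ large, Lemmas \ref{L4} and \ref{L5} give a solution with $s_2<0$ and a pole with $m_+=-\frac12$. This solution has $N_+=\frac12$ for all $t>p$. Thus $s_2<0$ on the whole set. By symmetry $s_2>0$ where $N_+=-\frac12$, and (ii) follows. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
Lemma \ref{L1} and Lemma \ref{L2}(ii) give the assertions on the functions $b_n$, and the three types. Let $q$ be of type (N1) or (N2). It has finitely many negative poles, and $N_-(-\infty)\in\{0,\frac12,1\}$ by Lemma \ref{L2}(iii). If the leftmost pole has residue $-1$, then $N_-\ge2$ after it. By \eqref{rules} and induction, all later poles then have residue $-1$. In the same way, if the leftmost pole has residue $+1$, all poles do. Hence
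\[
N_-(0)=N_-(-\infty)+2j,
\]
where $|j|$ is the number of negative poles and $-\sgn j$ is their residue. This gives the pole count. If $N_-(0)=n\in\Z$, it also shows that $N_-(-\infty)$ has the parity of $n$, and Lemma \ref{L2}(iii) gives the sign in (ii). \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
For the pole in Lemma \ref{L5}(i),
\[
U=\tfrac{2\varpi}3\xi+\tfrac{\epsilon\varpi}2Z+\OO(\xi^{-1}),\qquad R=\tfrac{\pi}{2\varpi}X+\OO(\xi^{-1}),
\]
and the errors are convergent power series in $\xi^{-1}$, uniformly in $A$. If $E>0$, this says that $U\pm R=\frac{2\varpi}3\xi+J_\pm+\OO(\xi^{-1})$. Lemma \ref{L4} gives $s_1$ in \eqref{sI}, and \eqref{constraint} gives $s_2$.

If $E<0$, we write $\int_A^{\pm\infty}=\int_0^{\pm\infty}-\int_0^A$ and use the beta integrals
\begin{equation}\label{beta}
\int_0^\infty\frac{ds}{\sqrt{s^4+1}}=\frac\varpi{\sqrt2},\qquad \int_0^\infty\left(1-\frac{s^2}{\sqrt{s^4+1}}\right)ds=\frac{\pi}{\sqrt2\,\varpi}.
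\end{equation}
We obtain
\[
U-R=\tfrac{2\varpi}3\xi+J_++\OO(\xi^{-1}),\qquad U+R=\tfrac{2\varpi}3\xi+J_-\pm\tfrac\pi{\sqrt2}+\OO(\xi^{-1}).
\]
By \eqref{constraint}, $|1+s_1s_2|^2=1+s_2^2$. So Lemma \ref{L4} gives $s_2=-e^L$ and $1+s_1s_2=\sqrt{1+e^{2L}}\,e^{-i\Phi}$, with $L,\Phi$ as in \eqref{LPhi}. This is \eqref{sII}. In both cases the complete expansions result from substituting the series for $U$ and $R$ in those of Lemma \ref{L4}.

The statement for bounded $E$ follows from Lemma \ref{L5}(ii), since $\mathcal S_k$ is entire. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T4}.}
Let $b\ge0$, let $E$ be bounded and let $|a|$ be large. The pole in Lemma \ref{L5}(ii) has the sign of $a$. By Lemma \ref{L3},
\begin{equation}\label{ends}
(N_+(0),N_-(0))=\begin{cases}(m_++1,\;m_-),&a>0,\\ (-m_+,\;m_-+2),&a<0.\end{cases}
\end{equation}
Fix $m\geq 0$. The eigenvalues of \eqref{osc} are analytic in $p$, so $c-\nu_m(p)=E-\nu_m+\OO(1/a)$. Take a large constant $C$. For large $b$, consider the two points $(a,b)$ with $a>0$ and $E=\nu_m\pm Cb^{-1/2}$. By \eqref{ends}, $N_+(0)-(m+1)$ has opposite signs at these points, so $\Gamma_{m+1}$ passes between them. The same argument with $a<0$ locates $\Gamma_{-m}$. Using instead the two points with given $a$, with $b>0$ and $E=-\mu_m\pm C/a$, we locate $\Sigma_m$ for $a>0$ and $\Sigma_{m+2}$ for $a<0$. Since $-\Gamma_n=\Gamma_{-n}$ and $-\Sigma_n=\Sigma_{1-n}$, both ends of every curve are accounted for. This proves (i).

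For (ii), let $\Phi_0$ be the left side of \eqref{quant}. Choose $E_0$ so large that, for $|E|>E_0$, Theorem \ref{T3} applies with $L>10$ and $|\Phi-\Phi_0|<\frac14$. On the set $\{b\ge0,\ |E|\le E_0\}$ the indices $N_\pm(0)$ are bounded, by \eqref{ends} for large $|a|$ and by compactness otherwise. So the curves of large index avoid this set. By \eqref{sII}, $s_2\ne0$ if $E<-E_0$, and by \eqref{sI}, $|s_1|>1$ if $E>E_0$. Also $\Sigma_n\subset\{b>0\}$ for $n\ge2$, by Lemma \ref{L1}. Hence, for large index, $E>E_0$ on $\Gamma_n\cap\{b\ge0\}$ and $E<-E_0$ on $\Sigma_n$.

On the first curve $\cos\Phi=0$. On the second, $\cos\Phi=(1+e^{2L})^{-1/2}$ by \eqref{mod}. So on each of these connected curves the continuous function $\Phi_0$ stays within $\frac12$ of one fixed point of $\frac\pi2+\pi\Z$. We identify that point at an end of the curve.

The eigenvalues of $-d^2/dx^2+x^4$ are $\lambda_m=2^{2/3}\mu_m$. They obey the Bohr--Sommerfeld rule $\frac{2\varpi}3\lambda_m^{3/4}=(m+\frac12)\pi+o(1)$; see \cite[Chapter VII]{Tit}. On $\Sigma_n$ let $a\to+\infty$. Then $J_-\to-\pi/\sqrt2$ by \eqref{beta}, so by (i) $\Phi_0$ tends to $\frac{2\varpi}3\lambda_n^{3/4}-\pi=(n-\frac12)\pi+o(1)$, as required.

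On $\Gamma_n$ let $b\to+\infty$. Then $J_-\to0$ and $\Phi_0\to\frac{2\varpi}3\nu_m^{3/4}$, where $m+\frac12=|n-\frac12|$. The inequality $|z|\le z^4/(4l^3)+3l/4$ with $l=\lambda_m^{1/4}$ and the min-max principle give $|\nu_m-\lambda_m|\le\lambda_m^{1/4}$. Therefore $|\frac{2\varpi}3\nu_m^{3/4}-(m+\frac12)\pi|\le\frac\varpi2+o(1)<2$, and the point in question is $|n-\frac12|\pi$.

Since $J_-$ is bounded, $\xi$ is comparable to $|n|$ on these curves, and \eqref{quant} follows from \eqref{LPhi}. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{C1}.}
Since $\Omega(0,0,0)=\Theta(0,0,0)=0$, the numbers $a_n(0)$ and $b_n(0)$ are positive exactly when $n\ge1$. Let $\mathcal T=d/dy-y^2/2$. The equation $\mathcal D_0(f,g)^T=b(f,g)^T$ is equivalent to
\[
\mathcal T(f-g)=b(f+g),\qquad \mathcal T^*(f+g)=b(f-g).
\]
Now $\mathcal T^*\mathcal T=-d^2/dy^2+\frac14y^4+y$, and $\mathcal T$ has no kernel in $L^2$. So the eigenvalues of $\mathcal T^*\mathcal T$ are the squares of the positive eigenvalues of $\mathcal D_0$. The asymptotic formulas are cases of \eqref{quant}. For $a=0$ we have $\xi=b^{3/2}$ and $J_-=0$. For $b=0$ and $a\to+\infty$ we have $\xi=a^3-\frac34+\OO(a^{-3})$, $A=1$, $X=\frac\varpi2$ and $Z=1-\frac\pi{2\varpi}$, so that $J_-=\frac12(\varpi-\pi)$. \qed

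\section{Linear systems and proofs of the lemmas}

\subsection{Case one: the index $N_+$}

Here we prove the parts of Lemmas \ref{L1}--\ref{L3} that concern $\Omega$ and $N_+$. Put $P=(z+q)(z^2+q^2+t)$. A direct calculation shows that PII is the compatibility condition of
\begin{equation}\label{JM}
Y_z=\begin{pmatrix}q'&z-q\\P&-q'\end{pmatrix}Y,\qquad
Y_t=\frac12\begin{pmatrix}0&1\\(z+q)^2+2q^2+t&0\end{pmatrix}Y .
\end{equation}
With $G=Y_2-(z+q)Y_1$, the first system takes the Jimbo--Miwa form
\begin{equation}\label{JM2}
\binom{Y_1}{G}_z=\begin{pmatrix}z^2+\frac t2-v&z-q\\2(z+q)v-1&-z^2-\frac t2+v\end{pmatrix}\binom{Y_1}{G}.
\end{equation}
Its leading term is $z^2\sigma_3$. By the standard theory of irregular singular points, there are real solutions $Y^\pm$, unique up to a factor, that decay like $e^{-|z|^3/3+\OO(|z|)}$ as $z\to\pm\infty$, and all other solutions grow. They can be chosen holomorphic in $(t,q,q')$, with locally uniform asymptotics. For them $Y_2/Y_1\sim-|z|$, while $Y_2/Y_1\sim|z|$ for the growing solutions.

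Write $Y=\rho(\sin\omega,-\cos\omega)^T$ and $(q,q')=(a,b)$. Then $\omega$ satisfies \eqref{omega}, and every solution of \eqref{omega} arises in this way. Hence $\omega_\pm$ exist, are unique, and are the angles of $Y^\pm$. In particular $\Omega$ is analytic.

\medskip
\noindent\textbf{Proof of Lemma \ref{L1} for $\Omega$.}
Uniqueness gives $\omega_-(z;a,b)=\omega_+(-z;-a,-b)$, so $\Omega$ is odd. We have $\rho^2\partial_a\omega=Y_1\partial_aY_2-Y_2\partial_aY_1$, and \eqref{JM} gives
\[
(\rho^2\partial_a\omega)_z=\left((z+a)^2+2a^2+t\right)Y_1^2+Y_2^2 .
\]
Integrating from $\pm\infty$, we find that $\partial_a\omega_->0>\partial_a\omega_+$ for all $z$ when $t\ge0$. Thus $\partial_a\Omega>0$. For $a\ge1$ and $0\le z\le1$, \eqref{omega} gives $\omega_z\ge a-1-|b|$. Hence $\Omega\ge\omega_-(0)-\omega_+(1)+a-1-|b|$, which tends to $+\infty$ with $a$. The limit at $-\infty$ follows by symmetry. \qed

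\medskip
\noindent\textbf{Proof of Lemma \ref{L2} for $N_+$.}
Over a compact interval free of poles, the second system in \eqref{JM} changes $|Y|$ by a factor at most $e^{\OO(z^2)}$. It therefore carries decaying solutions of the first system to decaying solutions, and we may let $Y^\pm$ solve both systems. Both matrices are traceless, so $\det(Y^+,Y^-)$ is constant. At $z=0$ this determinant equals $\rho_+\rho_-\sin\Omega$. Since $\Omega$ is continuous, $N_+$ is constant.

Suppose that $q\to0$ and that there is no pole in $[t_0,\infty)$, where $t_0\ge0$. By \eqref{JM},
\begin{equation}\label{prod}
(Y_1Y_2)_z=PY_1^2+(z-q)Y_2^2,\qquad (Y_1Y_2)_t\ge0\quad(t\ge t_0).
\end{equation}
Fix $z_0>0$. For large $t$, both $P$ and $z-q$ are positive on $z\ge z_0$. Since $Y^+$ decays, $Y_1^+Y_2^+<0$ there. By the second relation in \eqref{prod}, this holds for all $t\ge t_0$. As $z_0$ is arbitrary, $0<\omega_+<\frac\pi2$ for all $z>0$ and $t\ge t_0$. In the same way $0<\omega_-<\frac\pi2$ for $z<0$. Hence $|\Omega|\le\frac\pi2$.

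At $z=0$ we also get $\partial_t(Y_1^\pm)^2=Y_1^\pm Y_2^\pm\le0$. So $Y_1^\pm(0,t)$ are bounded solutions of $\eta''=\frac14(3q^2+t)\eta$ on $[t_0,\infty)$. This equation has an unbounded solution, by convexity, so they are linearly dependent. Therefore $\sin\Omega=0$, and $\Omega=0$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{L3} for $N_+$.}
Choose $\delta>0$ so that $q$ has no zero and no other pole in the disc $|t-p|\le2\delta$. Then $q(p-\delta)>0>q(p+\delta)$. Put $r=1/q$ and $(\phi,\chi)=|q|^{-1/2}(Y_1,-qG)$. From \eqref{JM} and \eqref{JM2},
\begin{equation}\label{JMreg}
\begin{aligned}
\binom\phi\chi_z&=\begin{pmatrix}z^2+\frac t2-v&1-rz\\-2qvz-w&-z^2-\frac t2+v\end{pmatrix}\binom\phi\chi,\\
\binom\phi\chi_t&=\frac12\begin{pmatrix}z+r(v-\frac t2)&-r\\-2qv&-z-r(v-\frac t2)\end{pmatrix}\binom\phi\chi .
\end{aligned}
\end{equation}
All coefficients are holomorphic at $t=p$, and the leading term in $z$ is still $z^2\sigma_3$. Write the solutions that decay at $\pm\infty$ as multiples of $(\sin\hat\omega_\pm,\cos\hat\omega_\pm)$, where $\hat\omega_+\to0$ as $z\to+\infty$ and $\hat\omega_-\to\frac\pi2$ as $z\to-\infty$. These limits are uniform for $|t-p|\le\delta$. Hence $\hat\Omega=\hat\omega_-(0)-\hat\omega_+(0)$ is continuous on this interval. The determinant argument of the preceding proof shows that $\langle\hat\Omega\rangle$ is constant there.

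At $t=p$, \eqref{atpole} turns the first system into
\begin{equation}\label{JMpole}
\phi_{zz}=\left[(z^2+\tfrac p2)^2+z-c\right]\phi,\qquad \cot\hat\omega=\phi_z/\phi-z^2-\tfrac p2 .
\end{equation}
Thus $\hat\omega$ is a Pr\"ufer angle for the first operator in \eqref{osc}. It crosses $\pi\Z$ upwards, exactly at the zeros of $\phi$. Near $-\infty$ we have $\hat\omega_-\in(0,\pi)$. Near $+\infty$ we have $\hat\omega_+\in(-\pi,0)$, because $\cot\hat\omega_+\sim-2z^2$. By Sturm's theory, $\hat\Omega$ is positive and strictly increasing in $c$. It equals $(m+1)\pi$ when $\phi$ is an eigenfunction with $m$ zeros, that is, when $c=\nu_m(p)$. So $\langle\hat\Omega\rangle=m_++1$.

At $t=p\pm\delta$ we have $\cot\hat\omega=q(\cot\omega+z+q)$. Let $T_z$ be the increasing homeomorphism of $\R$ that fixes every point of $\pi\Z$ and satisfies $\cot T_z(\omega)=|q|(\cot\omega+z+q)$. It commutes with translation by $\pi$, so $\langle T_z(x)-T_z(x')\rangle=\langle x-x'\rangle$. The differences $\hat\omega_\pm-\sgn(q)T_z(\omega_\pm)$ lie in $\pi\Z$, and hence do not depend on $z$. Now $T_z(\omega_+)\to0$ as $z\to+\infty$, and $T_z(\omega_-)\in(0,\pi)$ near $-\infty$. Therefore
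\[
(\hat\omega_+,\hat\omega_-)=\begin{cases}\big(T_z(\omega_+),\,T_z(\omega_-)\big),&t=p-\delta,\\ \big(-T_z(\omega_+),\,\pi-T_z(\omega_-)\big),&t=p+\delta.\end{cases}
\]
It follows that $m_++1=N_+(p-\delta)=1-N_+(p+\delta)$. \qed

\subsection{Case two: the index $N_-$}

In \eqref{FN} put $\lambda=iy/2$, and multiply a column of $\Psi$ on the left by $\left(\begin{smallmatrix}1&i\\1&-i\end{smallmatrix}\right)$. The resulting vector $\psi=(f,g)^T$ satisfies the real systems
\begin{equation}\label{real}
\psi_y=\begin{pmatrix}-qy&u-\frac12y^2\\ v-\frac12y^2&qy\end{pmatrix}\psi,\qquad
\psi_t=\begin{pmatrix}q&\frac y2\\ \frac y2&-q\end{pmatrix}\psi .
\end{equation}
At $t=0$, the first of them is the equation $\mathcal D_a\psi=b\psi$. Let $\psi_j=(f_j,g_j)^T$ come from the first column of $\Psi_{j+2}$ if $j$ is even, and from the second column if $j$ is odd. Put $\Lambda=\frac16y^3-\frac12ty$. Along $\arg y=j\pi/3$ we have
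\begin{equation}\label{psij}
\psi_j\sim(1,1)^Te^{-\Lambda}\quad(j\text{ even}),\qquad \psi_j\sim(i,-i)^Te^{\Lambda}\quad(j\text{ odd}).
\end{equation}
The definition of the $s_k$ and $\det\Psi_k=1$ give
\begin{equation}\label{rec}
\psi_{j+1}=\psi_{j-1}+s_{j+2}\psi_j,\qquad \det(\psi_j,\psi_{j+1})=-2i(-1)^j .
\end{equation}

From now on $(f,g)^T=\psi_0$. This solution is real for real $y$. Write $(f,g)=\rho(\cos\theta,\sin\theta)$, where $\theta\to\frac\pi4$ as $y\to+\infty$, and let $(q,q')=(a,b)$. Then $\vartheta=2\theta-\frac\pi2$ satisfies \eqref{theta}, and $\vartheta=-2a/y+\OO(y^{-2})$ by \eqref{canon}. For solutions not proportional to $\psi_0$, the corresponding angle tends to $\pi$ modulo $2\pi$. Hence $\vartheta$ exists and is unique, $\Theta$ is analytic, and $N_-=\langle2\theta|_{y=0}\rangle$.

\medskip
\noindent\textbf{Proof of Lemma \ref{L1} for $\Theta$.}
Equation \eqref{theta} is invariant under $(\vartheta,a,b)\mapsto(-\vartheta,-a,-b)$, so $\Theta$ is odd. From \eqref{real}, $(\rho^2\partial_b\theta)_y=-\rho^2$. Hence $\partial_b\vartheta(y)=2\rho(y)^{-2}\int_y^\infty\rho^2>0$. For fixed $t$ and $a$, integration of \eqref{theta} over $[0,1]$ gives $\Theta=\vartheta(1)+2b+\OO(1)$, which yields the limits as $b\to\pm\infty$.

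Let $a>0$. For $y>|b|/a$, the right side of \eqref{theta} is positive at $\vartheta=0$ and negative at $\vartheta=-\pi$. Since $\vartheta\sim-2a/y$ at infinity, following $\vartheta$ backwards we obtain
\begin{equation}\label{barrier}
-\pi\le\vartheta(y)\le0\qquad\text{for }y\ge|b|/a .
\end{equation}
This, with symmetry and continuity in $a$, gives $|\Theta(t,a,0)|\le\pi$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{L2} for $N_-$.}
The vector $i(f(-y),-g(-y))^T$ solves the first system in \eqref{real}, and by \eqref{psij} it equals $\psi_3$. By \eqref{rec} and \eqref{constraint}, $\psi_3=(1-|s_1|^2)\psi_1-s_1\psi_0$. Evaluating $\det(\psi_0,\psi_3)$ at $y=0$, we obtain
\begin{equation}\label{fg}
1-|s_1|^2=f(0)g(0)=\tfrac12\rho(0)^2\cos\Theta .
\end{equation}
So the sign of $\cos\Theta$ does not depend on $t$, and $N_-$ is constant between poles. There is a nonzero solution in $L^2(\R)$ if and only if $\psi_0$ and $\psi_3$ are proportional, that is, if and only if $\cos\Theta=0$. This proves (ii).

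If $q$ is of type (N1), there are arbitrarily large negative $t$ with $q'(t)=0$. At such points $|\Theta|\le\pi$ and $\cos\Theta>0$, so $N_-=\frac12$.

Let $q\sim\sqrt{-t/2}$. By the mean value theorem on the intervals $[-2^{k+1},-2^k]$, there is a sequence $t\to-\infty$ along which $q'=\OO(|t|^{-1/2})$. Along it $y_0=|q'|/q=\OO(1/|t|)$, and the right side of \eqref{theta} is $o(|t|)$ on $[0,y_0]$. So \eqref{barrier} gives $-\pi-o(1)\le\Theta\le o(1)$. As $\cos\Theta=0$, we conclude that $\Theta=-\frac\pi2$ and $N_-=0$. The case $q\sim-\sqrt{-t/2}$ follows by symmetry. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{L3} for $N_-$.}
Take $\delta$ and $r=1/q$ as before, and make the unimodular change of variables
\[
\phi=rf,\qquad \chi=qg-\tfrac y2f=-g_t,\qquad\text{so that}\qquad g=\tfrac y2\phi+r\chi .
\]
With $\ell=t-v-\frac12y^2$, the systems \eqref{real} become
\begin{equation}\label{FNreg}
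\begin{aligned}
\phi_y&=2\chi+r\ell g,&\qquad \chi_y&=\tfrac12w\phi-\tfrac y2\ell g,\\
\phi_t&=r(v-\tfrac t2)\phi+\tfrac y2rg,&\chi_t&=-(v-\tfrac t2+\tfrac14y^2)g .
\end{aligned}
\end{equation}
The coefficients are holomorphic at $p$. Hence the vector $(\phi_j,\chi_j)$ obtained from $\psi_j$ extends holomorphically to $t=p$ and is nonzero there. The function $g_j$ extends holomorphically as well. By Cauchy's formula on $|t-p|=2\delta$, the asymptotics \eqref{psij} of $g_j$ hold uniformly for $|t-p|\le\delta$ and may be differentiated in $t$. At $t=p$, \eqref{atpole} gives $\chi=\frac12\phi_y$, $g=\frac y2\phi$ and
\begin{equation}\label{quartic}
\phi_{yy}=\left(\tfrac14y^4-\tfrac12py^2+c\right)\phi .
\end{equation}

Take $j=0$. Then $\chi\sim-\frac y2e^{-\Lambda}$ as $y\to+\infty$, uniformly in $t$. So $(\phi,\chi)$ has a continuous argument $\hat\theta(y,t)$ on $[0,\infty)\times[p-\delta,p+\delta]$ that lies in $(-\pi,0)$ for large $y$. At $y=0$ we have $\phi\chi=fg$, which is constant by \eqref{fg}. Hence $\langle2\hat\theta(0,t)\rangle$ is constant.

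At $t=p$, the angle $\hat\theta$ is a Pr\"ufer angle of the decaying solution of \eqref{quartic}, with $\tan\hat\theta=\phi_y/(2\phi)$, and it lies in $(-\frac\pi2,0)$ for large $y$. The potential is even. By Sturm's theory, $\hat\theta(0,p)$ exceeds $-\frac\pi2$, increases strictly with $-c$, and equals $m\pi/2$ when $-c=\mu_m(p)$. So $\langle2\hat\theta(0,t)\rangle=m_-$.

At $t=p\pm\delta$, the vector $\sgn(q)(\phi,\chi)$ is the image of $(f,g)$ under a triangular matrix with positive diagonal. These two vectors therefore never point in opposite directions. As $y\to+\infty$, we have $\theta\to\frac\pi4$ and $\hat\theta\to-\frac\pi2$. By continuity, for all $y\ge0$,
\[
|\hat\theta-\theta|<\pi\quad\text{at }t=p-\delta,\qquad |\hat\theta+\pi-\theta|<\pi\quad\text{at }t=p+\delta .
\]
At $y=0$ the matrix is diagonal, so it preserves each quadrant and each half-axis. Hence $N_-(p-\delta)=m_-$ and $N_-(p+\delta)=m_-+2$. \qed

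\subsection{The Stokes multipliers at a pole}

\noindent\textbf{Proof of Lemma \ref{L4}.}
Let $\mathcal Y(y;p,c)$ be the solution of \eqref{quartic} with $\mathcal Y\sim y^{-1}e^{-y^3/6+py/2}$ as $y\to+\infty$. It is entire in $(y,p,c)$; see \cite[Theorem 6.1]{Sib}. Put $\zeta=e^{\pi i/3}$, and let $\iota_j=1$ for even $j$ and $\iota_j=-i$ for odd $j$. The preceding proof gives the asymptotics of $\phi_j=2g_j/y$ at $t=p$. They show that
\begin{equation}\label{Sk}
\phi_j(y)=2\iota_j\zeta^{-j}\mathcal Y(\zeta^{-j}y;\zeta^{-2j}p,\zeta^{2j}c),\qquad \phi_{j+1}=\phi_{j-1}+\mathcal S_{j+2}(p,c)\,\phi_j ,
\end{equation}
where the second relation defines $\mathcal S_{j+2}$. By \eqref{rec}, $s_k=\mathcal S_k(p,c)$. The Wronskian $W(\phi_j,\phi_{j+1})=\phi_j\phi_{j+1}'-\phi_j'\phi_{j+1}$ equals $-4i(-1)^j$. Hence the $\mathcal S_k$ are entire, and
\[
W(\phi_{-2},\phi_0)=-4is_1,\quad W(\phi_{-1},\phi_1)=4is_2,\quad W(\phi_{-2},\phi_1)=-4i(1+s_1s_2).
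\]
Let $D_j$ and $-K_j$ be the value and the derivative at $y=0$ of $\mathcal Y(y;\zeta^{-2j}p,\zeta^{2j}c)$. They have period $3$ in $j$, and $j\mapsto-j$ conjugates them when $p,c$ are real. Evaluating the Wronskians at $y=0$, we get
\begin{equation}\label{DK}
s_1=-i(\zeta K_1D_0-\bar\zeta D_1K_0),\qquad s_2=2\im(\bar\zeta K_1\overline{D_1}),\qquad 1+s_1s_2=-2K_1D_1 .
\end{equation}

For the moment let $p,c$ be complex, with $|\arg c|\le\frac{2\pi}3$ and with $\tilde p=p|c|^{-1/2}$ small. The scaling $y=\sqrt2|c|^{1/4}s$ turns \eqref{quartic} into
\[
\phi_{ss}=2|c|^{3/2}\,\Pi(s)\,\phi,\qquad \Pi=s^4-\tilde ps^2+c/|c| .
\]
On $s\ge0$ we have $|\Pi|\ge\frac14(1+s^4)$ and $|\arg\Pi|\le\frac{5\pi}6$. So there is no turning point, and $\re\int\Pi^{1/2}ds$ increases. The error control function $\Pi^{-1/4}(\Pi^{-1/4})''$ is $\OO((1+s)^{-4})$, uniformly. The Liouville--Green expansion with error bounds \cite[Chapter 10, Theorem 3.1]{Olv} therefore applies on $[0,\infty)$ to all orders. Its coefficients are holomorphic in $\tilde p$. At $y=0$ it gives
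\begin{equation}\label{LG}
\mathcal Y(0)=2^{-\frac12}c^{-\frac14}e^{I}\left(1+\OO(|c|^{-\frac34})\right),\qquad
-\mathcal Y'(0)=2^{-\frac12}c^{\frac14}e^{I}\left(1+\OO(|c|^{-\frac34})\right),
\end{equation}
with principal powers, where
\[
I=\int_0^\infty\left(\sqrt{\tfrac14y^4-\tfrac12py^2+c}-\tfrac12y^2+\tfrac p2\right)dy=\frac{2\varpi}3c^{\frac34}+\frac{\pi}{2\varpi}pc^{\frac14}+\OO\left(|c|^{\frac34}|\tilde p|^2\right).
\]
Indeed, $|c|^{-3/4}I$ is holomorphic in $\tilde p$. For $c>0$, its first two Taylor coefficients come from \eqref{beta} and from $\int_0^\infty(\sqrt{s^4+1}-s^2)ds=\sqrt2\varpi/3$. For other $c$ they follow by analytic continuation.

Return to real $p,c$, and let $I_j$ be the value of $I$ at $(\zeta^{-2j}p,\zeta^{2j}c)$. If $c>0$, then $\arg(\zeta^2c)=\frac{2\pi}3$. Up to $\OO(U^{-1})$, we have $I_0=U+R$ and $I_1=i(U-R)$. By \eqref{DK} and \eqref{LG},
\[
s_1=-\tfrac i2\left(\zeta e^{\pi i/6}-\bar\zeta e^{-\pi i/6}+\OO(U^{-1})\right)e^{I_0+I_1}=e^{I_0+I_1}\left(1+\OO(U^{-1})\right).
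\]
If $c<0$, then $\arg(\zeta^2c)=-\frac\pi3$, and $2I_1=\sqrt2(U-R)-i\sqrt2(U+R)+\OO(U^{-1})$. Now \eqref{DK} and \eqref{LG} give
\[
s_2=-e^{2\re I_1}\left(1+\OO(U^{-1})\right),\qquad 1+s_1s_2=-e^{2I_1}\left(1+\OO(U^{-1})\right).
\]
These are the three formulas of the lemma. Finally, $\tilde p$ is a constant multiple of $R/U$. Expanding $I$ and the Liouville--Green coefficients in powers of $\tilde p$ gives the complete expansions. \qed

\appendix
\section*{Appendix}
\section{Proof of Lemma \ref{L5}}

From \eqref{vH} we obtain a polynomial system for $(H,v,v')$ and a relation among these functions:
\begin{equation}\label{poly}
H'=v,\qquad v''=3v^2-2tv+H,\qquad v'^2-\tfrac14=2v(v^2-tv+H).
\end{equation}
A zero of $v$ at which $v'\ne\frac12$ is a pole of $q$, by \eqref{vH}. Its residue is $-1$, because $v$ is finite there.

(i) Put $h=1/\xi$, $x=\xi^{1/3}t$, $v=\xi^{2/3}V$ and $H=\xi^{4/3}\mathcal H$. Then
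\begin{equation}\label{scaled}
\mathcal H_x=hV,\qquad V_{xx}=3V^2+\mathcal H-2hxV,\qquad V_x^2-\tfrac14h^2=2V(V^2+\mathcal H-hxV).
\end{equation}
Let $\tilde A=a\xi^{-1/3}$ and $\tilde B=b\xi^{-2/3}$, so that $\tilde A^4-\tilde B^2=\epsilon+h\tilde A$. The initial data are
\[
\mathcal H(0)=\epsilon,\qquad V(0)=\tilde A^2-\tilde B,\qquad V_x(0)=\tfrac h2-2\tilde AV(0).
\]
Put $B=\sqrt{A^4-\epsilon}$. If $\epsilon=-1$, then $\tilde A=A$ and $\tilde B=B(1-hA/B^2)^{1/2}$. If $\epsilon=1$, then $|A|\ge1$, $\tilde B=B$ and $\tilde A=A\eta$, where $\eta$ is the unique positive root of $\eta^4=1+hA^{-3}\eta$. This root is holomorphic in $hA^{-3}$ near $0$. In both cases the formulas extend to a complex disc $|h|\le h_0$ independent of $A$, in which
\[
\tilde A=A+\OO(h),\qquad V(0)=\frac{\epsilon}{A^2+B}+\OO\left(\frac{h}{1+|A|}\right).
\]
So the initial data are holomorphic in $h$ and bounded uniformly in $A$, although $A$ is unbounded.

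For $h=0$ we have $\mathcal H=\epsilon$, and the solution is given parametrically by
\[
x=\int_A^s\frac{ds}{\sqrt{s^4-\epsilon}},\qquad V=s^2-\sqrt{s^4-\epsilon},\qquad V_x=-2sV .
\]
As $s\to\pm\infty$, it reaches $V=V_x=0$ at $x=X$, where $V_{xx}=\epsilon\neq0$. On the way $|V|\le1$, and $|X|\le\varpi/\sqrt2$. For each $\epsilon$, these trajectories are translates of parts of one compact arc of one solution. Analytic dependence on data and parameters, and the implicit function theorem, therefore apply uniformly in $A$. They give a root $x(h)=X+\OO(h)$ of the equation $V_x=-h/2$. It is holomorphic in a fixed disc, and real for real $h$.

At this root $V=\OO(h)$ and $\mathcal H=\epsilon+\OO(h)$. The last relation in \eqref{scaled} then forces $V=0$. So $v=0$ and $v'=-\frac12$ at $p=\xi^{-1/3}x(h)$, and $p$ is a pole of residue $-1$. Finally,
\[
\xi^{-4/3}c=\epsilon+h\int_0^{x(h)}V\,dx=\epsilon+hZ+\OO(h^2).
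\]

(ii) Here $b=a^2+\OO(1/a)$. Hence $v(0)=(E+a)/(a^2+b)=\frac1{2a}+\OO(a^{-2})$ and $v'(0)=-\frac12+\OO(1/a)$. The data for \eqref{poly} are bounded, so its solution is bounded on a fixed neighborhood of $t=0$. Thus $v'=-\frac12+\OO(1/a)$ for $|t|\le2/|a|$. On this interval $v$ is finite and has exactly one zero, namely $p=a^{-1}+\OO(a^{-2})$. It is the only pole of $q$ there, and $c=E+\int_0^pv\,dt=E+\OO(a^{-2})$. \qed

\section{Proof of Theorem \ref{T5}}

We first show that a solution with finitely many positive poles tends to $0$. For large $k$, consider on $(k^2,k^2+2)$ the function
\[
\bar q(t)=\frac{|\alpha|}{k^2}+\frac{k}{\sinh k(t-k^2)}+\frac{k}{\sinh k(k^2+2-t)} .
\]
It tends to $+\infty$ at both endpoints and satisfies $\bar q''\le2\bar q^3+t\bar q-|\alpha|$. Hence $\pm q-\bar q$ has no positive maximum, and $|q(k^2+1)|\le|\alpha|k^{-2}+2k/\sinh k\to0$.

Now replace $P$ by $P+2\alpha$ in \eqref{JM}, leaving the second system unchanged. The compatibility condition becomes $q''=2q^3+tq+\alpha$, and the angle equation becomes the one in the theorem. The lower left entry in \eqref{JM2} becomes $2(z+q)v-1+2\alpha$. Keep $u$ and $v$, and put
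\[
H=uv-(1-2\alpha)q,\qquad w=2q^2v-(1-2\alpha)q .
\]
Then $H'=v$ and $w=H+v^2-tv$ still hold. At a pole of residue $-1$ we have $v=(\alpha-\frac12)\tau+\OO(\tau^2)$, so $v$, $qv$ and $w$ are holomorphic there, and $2qv=1-2\alpha$ at $p$. The proofs in Section 4.1 apply with the following four changes.
\begin{enumerate}
\item The symmetry is $(q,\alpha)\mapsto(-q,-\alpha)$, and it changes the sign of $\Omega$.
\item The lower bound for $\omega_z$ on $[0,1]$ is $a-1-|b|-2|\alpha|$.
\item In \eqref{prod}, $P$ is replaced by $P+2\alpha$. If $q\to0$, this still has the sign of $z$ for $|z|\ge z_0$ and large $t$, because $|P|\ge(z_0-|q|)t$.
\item The systems \eqref{JMreg} hold as written. In \eqref{JMpole} the term $z$ of the potential becomes $(1+2\alpha)z$, and $\nu_m(p)$ is redefined accordingly.
\end{enumerate}
Thus Lemma \ref{L1} for $\Omega$, Lemma \ref{L2} for $N_+$, and the rules \eqref{rules} for $N_+$ remain true. The first gives the graphs $a=a_n(b)$. If $N_+(0)=n\in\Z$, the rules allow at most $|n|$ positive poles. Then $q\to0$, so $N_+$ reaches $0$, and there are exactly $|n|$. If $N_+(0)=n+\frac12$, then $N_+$ never vanishes. So $q$ does not tend to $0$, and there are infinitely many positive poles. As in the proof of Theorem \ref{T1}, $N_+=\frac12(-1)^n$ for large $t$, and all further residues equal $(-1)^{n+1}$. \qed

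\end{document}
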